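\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\frb{\mathfrak b}
\newcommand\frc{\mathfrak c}
\newcommand\frn{\mathfrak n}
\newcommand\fru{\mathfrak u}
\newcommand\uv{\underline v}
\newcommand\uw{\underline w}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Prehomogeneous spaces for Borel subgroups\\ and lattices of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the group $B$ of invertible upper triangular matrices over an
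algebraically closed field, and an ideal $\frn$ of its Lie algebra that
lies between the nilradical $\fru$ and $[\fru,\fru]$. Goodwin and Hille
determined the least codimension of a $B$--orbit in $\frn$, and in
particular when there is a dense orbit. We give a short, self-contained
proof of their theorem in every characteristic.

A generic element of $\frn$ has at most two Jordan blocks, so it comes
from a chain of lattices in $k((t))^2$. This reduces the theorem to two
estimates for an algebra of $2\times 2$ matrices.
\end{abstract}

\section{Introduction}

By Richardson's theorem \cite{Ri}, a parabolic subgroup of a reductive
group has a dense orbit in the Lie algebra of its unipotent radical. For
smaller ideals this can fail, even for Borel subgroups of general linear
groups. Goodwin and Hille \cite{GH} measured the failure exactly for the
following class of ideals.

Fix an algebraically closed field $k$. Denote by $\frb$ and $\fru$ the
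spaces of upper triangular and of strictly upper triangular $n\times n$
matrices, and let $B=\frb\cap\GL_n(k)$ act on them by conjugation. Let
$\frn$ be a Lie ideal of $\frb$ with
$\fru'\subseteq\frn\subseteq\fru$, where $\fru'=[\fru,\fru]$. The
diagonal matrices in $\frb$ have distinct weights on $\fru/\fru'$, so
there is a subset $I=\{i_0<\dots<i_r\}$ of $\{1,\dots,n-1\}$ such that
\[
\frn=\{x\in\fru \mid x_{i,i+1}=0 \text{ for all } i\notin I\}.
\]
We allow $I=\emptyset$, in which case $r=-1$. With $i_{-1}=0$ and
$i_{r+1}=n$, put
\[
a_j=i_j-i_{j-1}\quad(0\le j\le r+1),\qquad
e=\sharp\{j\mid 1\le j\le r,\ a_j \text{ even}\}.
\]
Write $\cd(B;\frn)$ for the least codimension of a $B$--orbit in $\frn$.
Our purpose is to give a simpler proof of the following result,
\cite[Thm.\ 1.1]{GH}.

\begin{Thm}[Goodwin--Hille]\label{main}
We have $\cd(B;\frn)=\max\{0,e-1\}$. That is:\\
{\em (1)} $\frn$ contains a dense $B$--orbit if and only if $e\le1$;\\
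{\em (2)} if it contains none, then $\cd(B;\frn)=e-1$.
\end{Thm}

We regard $k^n$ as a $k[[t]]$--module on which $t$ acts as a given
$x\in\frn$. For generic $x$ it is a quotient of $k[[t]]^2$, and the
standard flag pulls back to a chain of lattices. Up to scaling, the chain
is a walk in a graph. The condition $x\in\frn$ says that the walk makes
$a_0$ steps back and forth along one edge, then $a_1$ steps along one
edge, and so on. Such a stage returns to its starting point exactly when
$a_j$ is even, which explains the role of parity. The codimension of
$B\cdot x$ can be read off from the algebra of $2\times2$ matrices
preserving all the lattices, and we obtain both bounds for $\cd(B;\frn)$
from this algebra.

\medskip

The proof in \cite{GH} builds on a correspondence, due to Br\"ustle and
Hille \cite{BH}, between orbits and modules over a quasi-hereditary
algebra. Its upper bound comes from identifying the codimension with the
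dimension of a self-extension group and computing with projective
resolutions. Its lower bound also needs explicit families of matrices and
Goodwin's theory of minimal representatives of orbits. None of these tools
is needed here. The point of contact is the observation in
\cite[\S5]{GH} that the representatives constructed there have two Jordan
blocks.

The language that we use instead is well established. The graph is the
Bruhat--Tits tree, see \cite[Ch.\ II, \S1]{Se}, although we never need to
know that it is a tree. The passage between nilpotent matrices and
lattices goes back to Lusztig \cite{Lu}. Chains in rank two, and the
condition $tL_{i+1}=L_{i-1}$ on them, appear in connection with Springer
fibres in work of Cautis and Kamnitzer \cite[\S2]{CK}. Fontaine,
Kamnitzer and Kuperberg \cite[\S1]{FKK} describe the components of these
fibres by configurations in the tree. The algebras that occur below are
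intersections of maximal orders, which have been studied over local fields
in \cite{Tu} and \cite{Ar}. Our contribution is to apply this language to
the dimensions of $B$--orbits in $\frn$. No result from these works is
assumed.

\medskip

Section \ref{prelim} introduces lattices and walks, and Section
\ref{formula} expresses the codimension of an orbit in terms of a walk. In
Section \ref{upper} we construct an orbit of codimension at most
$\max\{0,e-1\}$. In Section \ref{lower} we show that no orbit is larger.

\subsection*{Basic notation and references}

All dimensions and codimensions are taken over $k$. We use only linear
algebra, Nakayama's lemma, the freeness of submodules of free modules over
a principal ideal domain, and the formula
$\dim B\cdot x=\dim B-\dim C_B(x)$, for which see \cite{Bo}.

The stabilizer $C_B(x)$ is a nonempty open subset of the vector space
$\frc_\frb(x)=\{y\in\frb\mid xy=yx\}$. Since
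$\dim\frb/\frn=n+(n-1)-(r+1)$, we get
\begin{equation}\label{eqcodim}
\codim_\frn B\cdot x=\dim\frc_\frb(x)-2n+r+2\qquad(x\in\frn).
\end{equation}
Moreover, $\dim B\cdot x$ is the rank of the map $y\mapsto[y,x]$ on
$\frb$, so it takes its largest value on a nonempty open subset of $\frn$.

\section{Preliminary results}\label{prelim}

Let $R=k[[t]]$ and $K=k((t))$. A {\em lattice} is the $R$--span of a basis
of $K^2$. Every submodule of finite codimension in a lattice is again a
lattice. A {\em vertex} is a class $[L]=\{t^mL\mid m\in\mathbb Z\}$ of
lattices. Two vertices are {\em adjacent}, and form an {\em edge}, if they
can be written as $[L]$ and $[L']$ with $L'\subset L$ of codimension one.
In that case $tL\subset L'$, again with codimension one, so adjacency is
symmetric. To a vertex $v=[L]$ we attach the algebra
\[
E(v)=\{f\in M_2(K)\mid fL\subseteq L\}\cong M_2(R),
\]
which does not depend on the representative $L$.

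\begin{Lemma}\label{edge}
If $v$ and $w$ are adjacent, then $E(v)\cap E(w)$ has codimension one in
$E(v)$ and contains $tE(v)$.
\end{Lemma}

\begin{proof}
Write $v=[L]$ and $w=[L']$ as above. An element of $E(v)$ lies in $E(w)$
exactly when its image in $E(v)/tE(v)=\End_k(L/tL)\cong M_2(k)$ preserves
the line $L'/tL$. This is one linear condition on that image.
\end{proof}

A {\em walk with $m$ steps} is a sequence $\uv=(v_0,\dots,v_m)$ of
vertices in which consecutive terms are adjacent. We put
$E(\uv)=\bigcap_{i=0}^m E(v_i)$.

\begin{Lemma}\label{walk}
The number $\delta(\uv)=\dim E(v_i)/E(\uv)$ is independent of $i$, and it
is at most $m$.
\end{Lemma}

\begin{proof}
By Lemma \ref{edge}, $E(v_{i-1})\cap E(v_i)$ is a hyperplane in both
$E(v_{i-1})$ and $E(v_i)$. It contains $E(\uv)$, which gives the first
claim. For the second, start with $E(v_0)$ and intersect with
$E(v_1),\dots,E(v_m)$ in turn. The $i$th intersection is applied to a
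subspace of $E(v_{i-1})$, so it imposes at most one linear condition.
\end{proof}

\begin{Defn}
A walk $\uv=(v_0,\dots,v_n)$ is {\em admissible} if $v_{i-1}=v_{i+1}$
whenever $0<i<n$ and $i\notin I$. For $0\le j\le r+1$, {\em stage $j$} of
$\uv$ consists of the $a_j$ steps from $v_{i_{j-1}}$ to $v_{i_j}$.
\end{Defn}

Thus a walk is admissible precisely when each stage runs back and forth
along a single edge. Stage $j$ then ends where it began if $a_j$ is even,
and at the other end of its edge if $a_j$ is odd.

\section{The codimension of a $B$--orbit and walks}\label{formula}

Let $\uv$ be a walk with $n$ steps. Working downwards from $v_n$, choose
lattices
\[
L_0\subset L_1\subset\dots\subset L_n
\quad\text{with}\quad [L_i]=v_i,\quad \dim L_i/L_{i-1}=1.
\]
Choose also $u_i\in L_i\setminus L_{i-1}$ for $1\le i\le n$. The images of
the $u_i$ form a basis of $V=L_n/L_0$. Since $tL_i\subseteq L_{i-1}$, the
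matrix $x$ of multiplication by $t$ in this basis lies in $\fru$. We call
any $x$ obtained in this way a {\em matrix of $\uv$}.

\begin{Prop}\label{dictionary}
{\em (a)} Every $x\in\fru$ of rank at least $n-2$ is a matrix of some
walk.\\
{\em (b)} A matrix $x$ of $\uv$ lies in $\frn$ if and only if $\uv$ is
admissible.\\
{\em (c)} If $x$ is a matrix of an admissible walk $\uv$, then
\[
\codim_\frn B\cdot x=r+2-\delta(\uv).
\]
\end{Prop}

\begin{proof}
(a) As $x$ is nilpotent, $k^n$ is an $R$--module with $t$ acting as $x$.
Since $\dim k^n/xk^n\le2$, Nakayama's lemma gives a surjection of
$R$--modules $R^2\to k^n$. Let $e_1,\dots,e_n$ be the standard basis of
$k^n$. Take $L_i$ to be the preimage of $ke_1+\dots+ke_i$, and $u_i$ to be
a preimage of $e_i$.

(b) We have $x_{i,i+1}=0$ if and only if $tu_{i+1}\in L_{i-1}$, that is,
$tL_{i+1}\subseteq L_{i-1}$. Both sides have codimension two in $L_{i+1}$,
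so this says that $tL_{i+1}=L_{i-1}$. No other member of $[L_{i+1}]$ has
codimension two in $L_{i+1}$, so the condition is equivalent to
$v_{i-1}=v_{i+1}$.

(c) The space $\frc_\frb(x)$ consists of the $R$--linear maps $V\to V$
that preserve every $L_i/L_0$. Each element of $E(\uv)$ induces such a
map. Conversely, such a map lifts to an endomorphism of the free module
$L_n$. The lift preserves each $L_i$, because $L_i$ is the preimage of
$L_i/L_0$. We obtain an exact sequence
\[
0\longrightarrow\Hom_R(L_n,L_0)\longrightarrow E(\uv)
\longrightarrow\frc_\frb(x)\longrightarrow0.
\]
Now $E(v_n)/\Hom_R(L_n,L_0)\cong\Hom_R(L_n,V)\cong V^2$ has dimension
$2n$. Hence $\dim\frc_\frb(x)=2n-\delta(\uv)$, and \eqref{eqcodim} gives
the result.
\end{proof}

\section{Construction of a large orbit}\label{upper}

In this section we prove the upper bound. For $e\le1$ it provides the
dense orbit.

\begin{Prop}\label{propupper}
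There is a $B$--orbit in $\frn$ of codimension at most $\max\{0,e-1\}$.
\end{Prop}

\begin{proof}
Put $l=r+2-e$. By Proposition \ref{dictionary}(b) and (c), it suffices to
find an admissible walk with $\delta(\uv)\ge l+\min\{e,1\}$. If
$I=\emptyset$, then $l=1$ and $e=0$, and a walk along a single edge will
do by Lemma \ref{edge}. So let $r\ge0$.

For $h\ge0$ consider the lattices
\[
P_h=R\binom{1}{0}+R\binom{0}{t^h},\qquad
Q_h=R\binom{1}{t^h}+R\binom{0}{t^{h+1}},
\]
with classes $p_h$ and $q_h$. Both $P_{h+1}$ and $Q_h$ have codimension
one in $P_h$, so $p_{h+1}$ and $q_h$ are adjacent to $p_h$. We define an
admissible walk $\uv$ by giving the edge of each stage.
\begin{enumerate}
\item Stage $0$ uses $\{p_0,p_1\}$. Its starting point is chosen so that
it ends at $p_1$.
\item Let $1\le j\le r$ and suppose that stage $j$ begins at $p_h$. If
$a_j$ is odd, it uses $\{p_h,p_{h+1}\}$ and ends at $p_{h+1}$. If $a_j$ is
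even, it uses $\{p_h,q_h\}$ and ends at $p_h$.
\item Stage $r+1$ then begins at $p_{1+r-e}=p_{l-1}$. It uses
$\{p_{l-1},p_l\}$.
\end{enumerate}
This walk visits $p_0$ and $p_l$, so $E(\uv)$ is contained in
\[
E(p_0)\cap E(p_l)=\begin{pmatrix}R&R\\ t^lR&R\end{pmatrix},
\]
which has codimension $l$ in $E(p_0)=M_2(R)$. If $e\ge1$, the walk also
visits some $q_h$. The inclusion is then strict: the matrix
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ does not
preserve $Q_h$, since $\binom10\notin Q_h$.
\end{proof}

\begin{Exmp}
Let $(a_0,\dots,a_4)=(2,2,3,2,1)$, so that $n=10$, $r=3$ and $e=2$. The
walk above is
\[
(p_1,p_0,p_1,q_1,p_1,p_2,p_1,p_2,q_2,p_2,p_3),
\]
and it covers the graph
\[
\begin{array}{ccccccc}
 & & q_1 & & q_2 & & \\
 & & | & & | & & \\
p_0 & \text{---} & p_1 & \text{---} & p_2 & \text{---} & p_3
\end{array}
\]
The horizontal edges impose three conditions on $f\in M_2(R)$, namely
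$f_{21}\in t^3R$. Given these, the two vertical edges impose the same
further condition $f_{11}\equiv f_{22}\pmod t$. Five edges thus give only
four conditions, and the orbit has codimension one.
\end{Exmp}

\section{The codimension of a maximal $B$--orbit}\label{lower}

It remains to show that no admissible walk does better than the one just
constructed.

\begin{Prop}\label{proplower}
If $I\ne\emptyset$, then $\delta(\uv)\le r-e+3$ for every admissible walk
$\uv$.
\end{Prop}

\begin{proof}
Put $w_j=v_{i_j}$ for $0\le j\le r$. For $j\ge1$, the vertex $w_j$ equals
$w_{j-1}$ if $a_j$ is even, and is adjacent to it if $a_j$ is odd.
Omitting these $e$ repetitions from $(w_0,\dots,w_r)$ leaves a walk $\uw$
with $r-e$ steps. By Lemma \ref{walk},
\[
\dim E(w_0)/tE(\uw)=\dim E(w_0)/tE(w_0)+\delta(\uw)\le4+r-e.
\]
Every stage of $\uv$ begins or ends at some $w_j$. Hence each $v_i$ is
equal or adjacent to some $w_j$, and then
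$tE(\uw)\subseteq tE(w_j)\subseteq E(v_i)$ by Lemma \ref{edge}. So
$E(\uv)$ contains $tE(\uw)$. It also contains the identity matrix, which
is not in $tE(\uw)$. Therefore
$\delta(\uv)=\dim E(w_0)/E(\uv)\le3+r-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{propupper} gives $\cd(B;\frn)\le\max\{0,e-1\}$, which
settles the case $e\le1$. Let $e\ge2$, so that $I\ne\emptyset$. The
elements of rank at least $n-2$ form an open subset of $\frn$. It is
nonempty, as it contains the matrix with ones in the positions $(i,i+2)$
and zeros elsewhere. Since $\frn$ is irreducible, this subset contains an
element $x$ whose orbit has maximal dimension. By Proposition
\ref{dictionary}(a) and (b), $x$ is a matrix of an admissible walk $\uv$.
Propositions \ref{dictionary}(c) and \ref{proplower} now give
\[
\cd(B;\frn)=r+2-\delta(\uv)\ge e-1.\qedhere
\]
\end{proof}

\begin{Rem}
Over an arbitrary field, the least codimension of $[\frb,x]$ in $\frn$,
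for $x\in\frn$, is still $\max\{0,e-1\}$. Indeed, Sections
\ref{prelim}--\ref{upper} hold over any field if $B\cdot x$ is replaced by
$[\frb,x]$, and the lower bound follows by extending scalars to an
algebraic closure. This includes the criterion for the existence of $x$
with $[\frb,x]=\frn$ noted in \cite[\S1]{GH}.
\end{Rem}

\end{document}
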